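\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NED}{\mathrm{NED}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Comparing Public Information Generators:\\ Polynomial Inequalities and Global Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle is a partially informed intermediary that makes public announcements to privately informed players. It dominates another oracle if it can reproduce the other's equilibrium outcomes in all games. \citet{LLW} characterized mutual dominance through information loops and left one-sided dominance open. We prove that one-sided dominance encodes arbitrary polynomial inequalities. For every integer form we construct two oracles such that the first dominates the second exactly when the form is nonnegative on the orthant. Deciding dominance is hard for the universal theory of the reals and for the second level of the polynomial hierarchy. Hence no combinatorial condition expressible in second-order logic characterizes it, unless the existential theory of the reals lies in the polynomial hierarchy. When information is released over time, by contrast, we obtain a complete combinatorial characterization for every loop structure: dominance holds if and only if the common knowledge components admit a global cover.
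\end{abstract}

\section{Introduction}

A regulator, an analyst or a mediator can base its public statements only on the evidence it holds. Which of two such intermediaries can do more? For one decision maker and two fixed experiments, \citet{Blackwell} gives a simple answer. This paper asks what kind of answer is possible when the intermediaries choose their experiments and the audience consists of privately informed players.

We work in the model of \citet{LLW}, henceforth LLW. An \emph{oracle} holds a partition of a finite state space and commits to a public experiment measurable with respect to it. Oracle~1 \emph{dominates} Oracle~2 if it can replace any experiment of Oracle~2 by one of its own without losing an equilibrium outcome in any game. The relation depends on three partitions only: those of the two oracles, and the partition into the players' \emph{common knowledge components} (CKCs).

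LLW show that the comparison is governed by \emph{information loops}, which are cycles alternating between CKCs and atoms of an oracle's partition. They characterize mutual dominance by \emph{order-preserving covers} of loops. For one-sided dominance they give necessary conditions, and sufficient conditions when loops are separated. They pose the general characterization as an open problem and suggest that it calls for new tools from graph theory.

Our first main result, Theorem~\ref{thm:universal}, shows that the problem belongs to real algebraic geometry. For every form $f$ with integer coefficients there are partitions for which
\[
\text{Oracle 1 dominates Oracle 2}\quad\Longleftrightarrow\quad f(x)\ge 0\ \text{ for all } x\ge 0 .
\]
Two players and two-state CKCs suffice, and the construction is efficient. It follows that dominance is hard for the universal theory of the reals. Any characterization that quantifies over loops, covers, orderings or colorings would therefore place that theory inside the polynomial hierarchy (Corollary~\ref{cor:hard}).

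The mechanism is as follows. A single announcement of Oracle~1 stands for a possibly different signal of Oracle~2 in each CKC. Overlapping loops can force some of these signals to be independent and, at the same time, force many of them to coincide. Whether both demands can be met is a numerical question, although the partitions contain no numbers.

Our second main result, Theorem~\ref{thm:sequential}, identifies the comparison that does have a combinatorial answer. Let the oracles release information gradually while the players act. Then Oracle~1 dominates Oracle~2 if and only if the CKCs can be divided into groups with the following property: for each group, Oracle~1 has a report that equals Oracle~2's information inside the group and is uninformative in every other CKC. We call this division a \emph{global cover}. The theorem makes no assumption on how loops overlap, and on a single loop a global cover is exactly an order-preserving cover.

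\subsection{Relation to literature}

The closest work is LLW, which builds on the theory of common knowledge of \citet{Aumann}. We use their reduction of dominance to posterior mimicry. Two of their ideas also enter our proofs: using irrational log-likelihood ratios to turn a loop into a counting constraint, and mimicking by a product of independent coordinates. The sufficiency half of Theorem~\ref{thm:sequential} is a general form of the latter. Its necessity half is the new part.

Fixed information structures in games are compared by \citet{Gossner}, \citet{LRS} and \citet{BM}, who obtain variants of garbling. The elicitation game in our proof of Theorem~\ref{thm:sequential} follows Gossner and LLW. Fixed sequential experiments for one decision maker are compared by \citet{Greenshtein}, \citet{deOliveira} and \citet{RV}. We compare generators of experiments, and the quantification over experiments drives both of our results.

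Theorem~\ref{thm:universal} is in the spirit of the universality theorems of \citet{Mnev} for point configurations and \citet{Datta} for Nash equilibria. The class $\exists\R$ consists of the problems reducible to deciding existential sentences over the reals \citep[see][]{SS}, and $\forall\R$ consists of their complements. The class $\exists\R$ contains NP and was recently placed in the counting hierarchy \citep{Meiburg,OpenAI}. It is not known to lie in the polynomial hierarchy PH.

\subsection{The structure of the paper}

Section~\ref{sec:example} contains a motivating example and Section~\ref{sec:model} the model. Section~\ref{sec:loops} introduces diagrams and global covers. Sections~\ref{sec:static} and~\ref{sec:seq} state the main results, Section~\ref{sec:bench} treats benchmark cases, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{app}.

\section{Coinciding reports: motivating example}\label{sec:example}

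Let Oracle~2 have three atoms $a,b,c$, on which it sends signals with laws $p_a,p_b,p_c$. There are four CKCs $C_j=\{\omega_j,\bar\omega_j\}$, and Oracle~1 pools $\bar\omega_j$ with $\omega_{j+1}$, cyclically. The two states of $C_1,\dots,C_4$ lie in the Oracle~2 atoms
\[
(a,b),\qquad (a,c),\qquad (b,a),\qquad (c,a),
\]
respectively. Oracle~1 cannot copy Oracle~2, since it does not distinguish $\bar\omega_1\in b$ from $\omega_2\in a$. It can, however, publish two independent reports, with laws
\[
p_a\otimes p_a,\qquad p_b\otimes p_a,\qquad p_b\otimes p_c,\qquad p_a\otimes p_c
\]
on the atoms containing $\omega_1,\dots,\omega_4$. In $C_1$ and $C_3$ the first report is Oracle~2's signal and the second is noise. In $C_2$ and $C_4$ the roles are reversed. The scheme works equally well if each report is a stream of announcements.

Larger environments can make a different demand. Let Oracle~2 have $n$ atoms. Suppose that each announcement of Oracle~1 must contain, for every ordered pair $(a,b)$ of atoms, two independent reports with laws $p_a$ and $p_b$. Suppose also that the two reports must agree in at least $n$ of these $n^2$ pairs. Oracle~1 may correlate different pairs as it wishes, so it succeeds exactly when the expected number of agreements is large enough:
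\[
\sum_s\Big(\sum_a p_a(s)\Big)^2\ \ge\ n .
\]
Only experiments with $n$ signals need to be considered, and for these the displayed condition is the Cauchy--Schwarz inequality. Proposition~\ref{prop:coincidence} shows that an environment making precisely this demand exists. In it, Oracle~1 dominates Oracle~2 because an inequality is true.

\section{The model and posterior mimicry}\label{sec:model}

The state space $\Omega$ is finite and carries a full-support common prior. There are at least two players, and player $i$ observes her cell $\Pi_i(\omega)$ in a partition $\Pi_i$. The CKCs are the atoms of the finest common coarsening $\C$ of these partitions. Oracle $j$ has a partition $F_j$. An \emph{experiment} of Oracle $j$ is an $F_j$-measurable map $\tau:\Omega\to\Delta(S)$ with $S$ finite, whose realization is public.

A game $G$ specifies finite action sets and state-dependent payoffs. We write $\NED(G(\tau))$ for the set of distributions over states and action profiles induced by Nash equilibria when $\tau$ is used.

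\subsection{Comparing oracles}

\begin{definition}[LLW]
Oracle~1 \emph{dominates} Oracle~2, written $F_1\succeq F_2$, if for every experiment $\tau_2$ of Oracle~2 there is an experiment $\tau_1$ of Oracle~1 with $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$ for all games $G$.
\end{definition}

Say that $\tau_1$ \emph{mimics} $\tau_2$ if, conditional on each CKC $C$, the two experiments induce the same distribution of posteriors on $C$.

\begin{proposition}[LLW, Proposition 1]\label{prop:LLW}
$F_1\succeq F_2$ if and only if every experiment of Oracle~2 is mimicked by an experiment of Oracle~1.
\end{proposition}

\subsection{Disclosure over time}

A \emph{$T$-stage experiment} is an experiment with signals $(s_1,\dots,s_T)$, where $s_t$ is announced at the start of stage $t$. In a \emph{$T$-stage game}, the players then choose simultaneously from finite action sets. After each stage, each player observes her own action and some given function of the others' actions. Players have perfect recall, and payoffs depend on the state and on all actions.

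\begin{definition}
Oracle~1 \emph{sequentially dominates} Oracle~2, written $F_1\succeq_{\rm seq}F_2$, if for every $T$ and every $T$-stage experiment $\tau_2$ of Oracle~2 there is a $T$-stage experiment $\tau_1$ of Oracle~1 with $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$ for all $T$-stage games $G$.
\end{definition}

Taking $T=1$ shows that sequential dominance implies dominance.

\section{Overlapping loops}\label{sec:loops}

\subsection{Diagrams}

Environments with two-state CKCs are conveniently described by graphs. Let $L=\{0,1,\dots,n-1\}$ be a set of \emph{letters}.

\begin{definition}
A \emph{diagram} is a finite multigraph in which each edge $(v,a;v',b)$ joins vertices $v,v'$ and carries distinct letters $a,b$ at its two ends. In the associated environment, each edge is a CKC with two states. One state lies in the $F_1$-atom $v$ and the $F_2$-atom $a$. The other lies in the $F_1$-atom $v'$ and the $F_2$-atom $b$.
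\end{definition}

For definiteness, the prior is uniform and there are two players who each observe the CKC. By Proposition~\ref{prop:LLW}, any other full-support prior or partitions with the same CKCs give the same comparison. The cycles of a diagram are information loops of Oracle~1.

A \emph{square experiment} is an experiment of Oracle~2 with a signal set $S$ of size $n$. It is a stochastic matrix $P=(p_a(s))_{a\in L,\,s\in S}$. For a word $\mathbf a=(a_1,\dots,a_d)\in L^d$, the \emph{coincidence probability}
\[
\pi_{\mathbf a}(P)=\sum_{s\in S}p_{a_1}(s)\cdots p_{a_d}(s)
\]
is the probability that independent draws from $p_{a_1},\dots,p_{a_d}$ all agree.

\subsection{Global covers}

The next definition applies to arbitrary environments.

\begin{definition}
A set $B\subseteq\C$ is \emph{autonomous} if there is an $F_1$-measurable map $g:\Omega\to F_2$ that satisfies $g(\omega)=F_2(\omega)$ on every CKC in $B$ and is constant on each CKC outside $B$. A \emph{global cover} is a partition of $\C$ into autonomous sets.
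\end{definition}

Autonomy is a connectivity condition. Link two states if they share an $F_1$-atom or a CKC outside $B$. Then $B$ is autonomous if and only if any two states of $\bigcup B$ joined by a chain of links lie in the same $F_2$-atom. In the first example of Section~\ref{sec:example}, the sets $\{C_1,C_3\}$ and $\{C_2,C_4\}$ form a global cover.

\section{One-sided dominance}\label{sec:static}

We can now state the first main result.

\begin{theorem}[Universality]\label{thm:universal}
For every homogeneous polynomial $f\in\mathbb Z[x_1,\dots,x_k]$ there is a diagram with $k+2$ letters such that $F_1\succeq F_2$ if and only if $f\ge0$ on $\R^k_+$. For each fixed degree, the diagram can be constructed in time polynomial in $k$ and in the largest absolute value of a coefficient of $f$.
\end{theorem}

The theorem rests on a more general construction. Overlapping loops can impose any efficiently verifiable requirement on which groups of reports must coincide.

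\begin{proposition}[Prescribed coincidences]\label{prop:coincidence}
Fix $d\ge2$. Let $n\ge3$, let $\mathbf a^1,\dots,\mathbf a^R\in L^d$, and let $\Phi(z,w)$ be a Boolean formula in conjunctive normal form, with $z\in\{0,1\}^R$. Put $Q=\{z:\Phi(z,w)\text{ holds for some }w\}$. In time polynomial in $n$, $R$ and the size of $\Phi$, one can construct a diagram such that $F_1\succeq F_2$ if and only if every square experiment $P$ satisfies
\begin{equation}\label{eq:star}
\big(\pi_{\mathbf a^1}(P),\dots,\pi_{\mathbf a^R}(P)\big)\ge\zeta\quad\text{coordinatewise, for some }\zeta\in\conv Q .
\end{equation}
\end{proposition}

The proof combines three devices. Grids of loops force groups of reports to be independent. Further loops force each announcement to encode a satisfying assignment of $\Phi$, in which $z_j=1$ certifies that group $j$ coincides. Such a certificate is correlated with the reports, so checking it directly would distort the players' posteriors. The third device avoids this by splitting $z_j$ into two shares, as in a one-time pad. Each share is independent of the reports, and the shares are checked in different CKCs.

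\begin{corollary}\label{cor:hard}
The following hold even with two players and two-state CKCs.
\begin{enumerate}[(a)]
\item Deciding whether $F_1\succeq F_2$ is $\forall\R$-hard and $\Pi_2^p$-hard.
\item Unless $\mathrm{NP}=\mathrm{coNP}$, neither dominance nor its failure admits certificates that can be checked in polynomial time.
\item Unless $\exists\R\subseteq\mathrm{PH}$, no sentence of second-order logic about the equivalence relations $\C,F_1,F_2$ on $\Omega$ characterizes dominance.
\end{enumerate}
\end{corollary}

Part (c) gives a precise meaning to the absence of a graph-theoretic characterization. Second-order sentences may quantify over sets of states, orderings, maps and relations, with any fixed number of alternations. They express local refinement, the existence or uniqueness of covers for all irreducible loops, order preservation, separation, and the existence of a global cover.

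\section{Sequential dominance}\label{sec:seq}

The second main result holds for all finite environments.

\begin{theorem}\label{thm:sequential}
$F_1\succeq_{\rm seq}F_2$ if and only if a global cover exists.
\end{theorem}

Given a global cover, Oracle~1 runs one independent copy of Oracle~2's experiment for each autonomous set, and the players attend to the copy assigned to their CKC. This rule does not depend on the experiment or on the horizon. The theorem says that whenever Oracle~1 can match Oracle~2 over time by any means, it can do so by this rule.

For necessity, Oracle~2 tosses coins whose bias identifies its atom, and lets the past tosses determine the date of the next announcement. At each date, Oracle~1 must then inform exactly those CKCs in which a particular history has been read so far. Either some announcement separates these CKCs, or they form an autonomous set. Separation can occur only a bounded number of times, so every CKC eventually belongs to an autonomous set.

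\begin{remark}\label{rem:separate}
The two orders differ. The diagrams constructed for Theorem~\ref{thm:universal} never have a global cover, so every nonnegative form yields dominance without sequential dominance.
\end{remark}

\section{Benchmark cases}\label{sec:bench}

Consider first a \emph{single loop}. The CKCs are the pairs $\{\omega_j,\bar\omega_j\}$ and the $F_1$-atoms are the pairs $\{\bar\omega_j,\omega_{j+1}\}$, with indices taken cyclically. The CKCs indexed by $j_1<\dots<j_l$ form an autonomous set exactly when $F_2(\bar\omega_{j_i})=F_2(\omega_{j_{i+1}})$ for all $i$ modulo $l$. In the terminology of LLW, this is a non-informative pair if $l=1$ and an order-preserving $F_2$-sub-loop if $l\ge2$. Theorem~\ref{thm:sequential} therefore gives their covers an exact strategic meaning.

\begin{corollary}[A single loop]
On a single loop, $F_1\succeq_{\rm seq}F_2$ if and only if the loop has an order-preserving $F_2$-cover.
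\end{corollary}

For mutual dominance, the gap between the two orders closes.

\begin{corollary}[Equivalent oracles]\label{cor:equiv}
Two oracles dominate each other if and only if they sequentially dominate each other.
\end{corollary}

Finally, a global cover is easy to verify, but the search for one cannot be avoided in general.

\begin{corollary}[Three atoms]\label{cor:NP}
Deciding sequential dominance is NP-complete, even when $F_2$ has three atoms.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The comparison of public information generators depends sharply on timing. With one announcement, an oracle can exploit coincidences among its reports, and dominance can express any homogeneous polynomial inequality on the orthant. With gradual disclosure, dominance is equivalent to the existence of a global cover.

\medskip\noindent\textbf{Open issues.} We have not determined the exact complexity class of one-shot dominance. The proof of Theorem~\ref{thm:sequential} uses $2^{|\C|}-1$ stages, and we do not know the shortest horizon that forces a global cover. We also leave open whether Theorem~\ref{thm:sequential} extends to oracles whose evidence is noisy.

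\begin{thebibliography}{99}\small

\bibitem[Abrahamsen et~al.(2022)]{AAM} Abrahamsen, M., A. Adamaszek, and T. Miltzow (2022). The art gallery problem is $\exists\R$-complete. \emph{Journal of the ACM} 69(1).

\bibitem[Aumann(1976)]{Aumann} Aumann, R. J. (1976). Agreeing to disagree. \emph{Annals of Statistics} 4, 1236--1239.

\bibitem[Basu(1955)]{Basu} Basu, D. (1955). On statistics independent of a complete sufficient statistic. \emph{Sankhy\=a} 15, 377--380.

\bibitem[Bergemann and Morris(2016)]{BM} Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.

\bibitem[Blackwell(1951)]{Blackwell} Blackwell, D. (1951). Comparison of experiments. \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.

\bibitem[Datta(2003)]{Datta} Datta, R. S. (2003). Universality of Nash equilibria. \emph{Mathematics of Operations Research} 28, 424--432.

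\bibitem[de~Oliveira(2018)]{deOliveira} de Oliveira, H. (2018). Blackwell's informativeness theorem using diagrams. \emph{Games and Economic Behavior} 109, 126--131.

\bibitem[Gossner(2000)]{Gossner} Gossner, O. (2000). Comparison of information structures. \emph{Games and Economic Behavior} 30, 44--63.

\bibitem[Greenshtein(1996)]{Greenshtein} Greenshtein, E. (1996). Comparison of sequential experiments. \emph{Annals of Statistics} 24, 436--448.

\bibitem[Jeronimo and Perrucci(2010)]{JP} Jeronimo, G. and D. Perrucci (2010). On the minimum of a positive polynomial over the standard simplex. \emph{Journal of Symbolic Computation} 45, 434--442.

\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Lagziel, Lehrer and Wang(2025)]{LLW} Lagziel, D., E. Lehrer, and T. Wang (2025). Public information generators: Common knowledge and information loops. arXiv preprint. Also circulated as \emph{Comparison of Oracles}.

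\bibitem[Lehrer et~al.(2013)]{LRS} Lehrer, E., D. Rosenberg, and E. Shmaya (2013). Garbling of signals and outcome equivalence. \emph{Games and Economic Behavior} 81, 179--191.

\bibitem[Meiburg(2026)]{Meiburg} Meiburg, A. (2026). $\exists\R\subseteq\mathsf{CH}$. arXiv:2610.10514.

\bibitem[Mn\"ev(1988)]{Mnev} Mn\"ev, N. E. (1988). The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. \emph{Lecture Notes in Mathematics} 1346, 527--543.

\bibitem[OpenAI(2026)]{OpenAI} OpenAI (2026). Existential--universal real sentences in the counting hierarchy. Preprint, github.com/openai/math.

\bibitem[Renou and Venel(2024)]{RV} Renou, L. and X. Venel (2024). Comparing experiments in discounted problems. arXiv:2405.16458.

\bibitem[Schaefer and \v{S}tefankovi\v{c}(2017)]{SS} Schaefer, M. and D. \v{S}tefankovi\v{c} (2017). Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems} 60, 172--193.

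\bibitem[Stockmeyer(1976)]{Stockmeyer} Stockmeyer, L. J. (1976). The polynomial-time hierarchy. \emph{Theoretical Computer Science} 3, 1--22.

\end{thebibliography}

\appendix

\section{Proofs and supplementary results}\label{app}

We first translate mimicry on a diagram into constraints on random variables. We then prove the results on one-sided dominance, followed by those on sequential dominance.

\subsection{Realizations}

A \emph{realization} of a square experiment $P$ on a diagram consists of a finite message set $M$, a law $q_v\in\Delta(M)$ for each vertex, and a \emph{label} $\sigma_e:M\to S$ for each edge $e=(v,a;v',b)$, such that
\begin{enumerate}
\item[(R1)] $q_v(m)\,p_b(\sigma_e(m))=q_{v'}(m)\,p_a(\sigma_e(m))$ for every $m\in M$;
\item[(R2)] $\sigma_e$ has law $p_a$ under $q_v$ and law $p_b$ under $q_{v'}$.
\end{enumerate}
For positive $P$, write $\ell_a(s)=p_a(s)/p_0(s)$. Call $P$ \emph{generic} if it is positive and invertible and the numbers $\log\ell_a(s)$, for $a\ne0$ and $s\in S$, are linearly independent over $\mathbb Q$.

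\begin{lemma}\label{lem:square}
Generic experiments are dense among square experiments. Moreover, $F_1\succeq F_2$ if and only if every generic square experiment has a realization.
\end{lemma}

\begin{proof}
Positive invertible matrices are dense. Near such a matrix, every small perturbation of $(\ell_a(s))_{a\neq0}$ comes from a nearby positive stochastic matrix, obtained by solving the invertible system $\sum_s\ell_a(s)p_0(s)=1$, $a\in L$, for $p_0$. Rational relations among the logarithms exclude only a null set of perturbations. This proves density.

Suppose $F_1\succeq F_2$ and $P$ is generic. Take a mimicking experiment $(q_v)$ from Proposition~\ref{prop:LLW}. In the CKC $e$, distinct signals of $P$ induce distinct posteriors. Let $\sigma_e(m)$ be the signal that induces the same posterior as $m$, with an arbitrary choice if $m$ is null on $e$. This gives (R1), and equality of the posterior distributions gives (R2).

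Conversely, suppose all generic experiments have realizations. Merging messages with the same labels preserves (R1) and (R2). We may therefore take $M$ to be the set of all label vectors and the $\sigma_e$ to be the coordinate maps. By compactness and density, every square experiment has a realization, and by (R1) and (R2) that realization mimics it.

For an arbitrary experiment $(p_a(s))$ we use the standard support reduction of Bayesian persuasion \citep{KG}. Delete signals that are never sent. The set
\[
\Big\{\lambda\ge0:\ \sum_s\lambda_sp_a(s)=1\ \text{ for all }a\in L\Big\}
\]
is a polytope containing the all-ones vector, and each of its vertices has at most $n$ nonzero coordinates. Write the all-ones vector as an average of vertices. Oracle~1 publicly draws a vertex $\lambda$ with these weights and mimics $(\lambda_sp_a(s))$, which has at most $n$ non-null signals. The result mimics the given experiment, and Proposition~\ref{prop:LLW} applies.
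\end{proof}

Until the end of the proof of Proposition~\ref{prop:coincidence}, $P$ is generic, $n\ge3$, and diagrams are connected. By (R1), all laws in a realization have the same support, which we take to be $M$. Fix a message and multiply the likelihood ratios in (R1) around a closed walk. Genericity gives, for every $s\in S$,
\begin{equation}\label{eq:walk}
\sum_{\text{steps }a\to b\text{ with label }s}(\mathbf e_b-\mathbf e_a)=0\qquad\text{in }\mathbb Z^L .
\end{equation}
Here $\mathbf e_a$ is a unit vector, and a step $a\to b$ traverses an edge from its $a$-end to its $b$-end. The coordinate of the letter $0$ vanishes because the coordinates sum to zero.

\subsection{Grids, systems and guards}

The \emph{grid} on a finite set $H$ has vertex set $L^H$. Two vectors that differ in exactly one coordinate $i$ are joined by an edge of \emph{direction} $i$, which carries their two letters in that coordinate. The independence claim in the next lemma is a completeness argument of the kind used by \citet{Basu}.

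\begin{lemma}[Grids]\label{lem:grid}
In a realization on a grid, all edges of direction $i$ have the same label $X_i$. Under $q_a$, for $a\in L^H$, the variables $(X_i)_{i\in H}$ are independent with laws $p_{a_i}$.
\end{lemma}

\begin{proof}
Fix a message. Each axis-parallel line is a complete graph on $n\ge3$ vertices. No nonempty proper subset of the steps of a triangle $a\to b\to c\to a$ sums to zero. By \eqref{eq:walk}, each triangle has a single label, and hence so does each line.

Two parallel lines that differ in one coordinate, where they have letters $c$ and $c'$, are joined by a four-cycle with steps $a\to b$, $c\to c'$, $b\to a$, $c'\to c$. Choose $\{a,b\}\ne\{c,c'\}$. Then $\mathbf e_b-\mathbf e_a$ and $\mathbf e_{c'}-\mathbf e_c$ are linearly independent, so \eqref{eq:walk} forces opposite edges to have equal labels. This proves the first claim.

By (R1), $q_a(m)=\rho(m)\prod_i p_{a_i}(X_i(m))$ for a function $\rho$ that does not depend on $a$. For $x\in S^H$, let $\bar\rho(x)$ be the sum of $\rho(m)$ over messages with $X(m)=x$. Each $q_a$ has mass one, so $P^{\otimes H}\bar\rho=\mathbf 1=P^{\otimes H}\mathbf 1$. Since $P$ is invertible, $\bar\rho=\mathbf 1$.
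\end{proof}

A \emph{system} consists of a finite set $I$ of variables, a family of subsets called \emph{faces} that covers $I$, and \emph{equations} $\{i,j\}\equiv\{i',j'\}$ between two-element faces. Whenever we write an equation, both sides are declared to be faces. A \emph{solution} is a random vector $X\in S^I$ on a finite probability space such that:
\begin{itemize}
\item the variables in each face are independent with law $p_0$;
\item $\{X_i,X_j\}=\{X_{i'},X_{j'}\}$ as multisets, for each equation.
\end{itemize}

To form the diagram of a system, regard the grid on each face as a subset of $L^I$ by padding with the letter $0$, and take the union of these grids. Then, for each equation, identify the indicator vectors of its two sides. These are vertices because $0$ and $1$ are letters.

\begin{lemma}[Systems]\label{lem:system}
The realizations on the diagram of a system are exactly the families
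\begin{equation}\label{eq:tilt}
q_a(m)=q_{\mathbf 0}(m)\prod_{i\in I}\ell_{a_i}(X_i(m)),
\end{equation}
where $X$ is a solution under $q_{\mathbf 0}$ and the edges of direction $i$ have label $X_i$.
\end{lemma}

\begin{proof}
Given a solution, the equations make \eqref{eq:tilt} well defined at identified vertices. Independence on faces shows that each $q_a$ is a probability law and that (R2) holds. Condition (R1) is immediate.

Given a realization, apply Lemma~\ref{lem:grid} to each face. All faces containing $i$ share the line of direction $i$ through $\mathbf 0$, so they define the same $X_i$. Formula \eqref{eq:tilt} follows from (R1). For an equation, walk from $\mathbf 0$ to the identified vertex along directions $i,j$ and return along directions $i',j'$. For this walk, \eqref{eq:walk} is the required equality of multisets.
\end{proof}

From now on we use the same symbol for a variable and its value. Each of our systems has a face of four \emph{references} $r_0,r_1,r_2,r_3$. A \emph{bit} $\beta$ is a pair of variables $c_\beta,c_{\neg\beta}$ with the equation $\{c_\beta,c_{\neg\beta}\}\equiv\{r_0,r_1\}$. When $r_0\ne r_1$, its value is the number $\beta\in\{0,1\}$ with $c_\beta=r_\beta$, and then $c_{\neg\beta}=r_{1-\beta}$.

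Let $\beta$ be a bit or a negated bit, and let $t,t'$ be variables other than $r_0$ and $c_\beta$. The \emph{guard} $[\beta\Rightarrow t=t']$ consists of six new variables and the four equations
\begin{align*}
\{t,c_\beta\}&\equiv\{h_1,h_2\}, & \{t',r_0\}&\equiv\{h_1,h_3\},\\
\{t',c_\beta\}&\equiv\{h_4,h_5\}, & \{t,r_0\}&\equiv\{h_4,h_6\}.
\end{align*}

\begin{lemma}[Guards]\label{lem:guard}
\leavevmode
\begin{enumerate}[(a)]
\item If the four equations hold and $c_\beta\ne r_0$, then $t=t'$.
\item Let $(\beta,t,t')$ be random, with $t=t'$ whenever $\beta=1$. Suppose that each of $t,t'$ has law $p_0$ conditional on $\beta$. Let $r_0,r_1$ be independent with law $p_0$ and independent of $(\beta,t,t')$, and put $c_\beta=r_\beta$. Then $h_1,\dots,h_6$ can be defined as functions of these variables so that the equations hold and all eight faces have law $p_0\otimes p_0$.
\end{enumerate}
\end{lemma}

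\begin{proof}
(a) Suppose $t\ne t'$. The first two equations show that $\{t,c_\beta\}$ meets $\{t',r_0\}$, so $t=r_0$ or $t'=c_\beta$. The last two show that $t'=r_0$ or $t=c_\beta$. Each of the four combinations gives $t=t'$ or $c_\beta=r_0$, a contradiction.

(b) Put $(h_1,h_2,h_3)=(t,r_1,r_0)$ if $\beta=1$, and $(h_1,h_2,h_3)=(r_0,t,t')$ if $\beta=0$. Define $(h_4,h_5,h_6)$ in the same way with $t$ and $t'$ exchanged. The equations hold. Conditional on $\beta$, each face consists of a fixed one of $t,t'$ and a fixed one of $r_0,r_1$, so it has law $p_0\otimes p_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coincidence}}

\begin{proof}
\textbf{Construction.} For $j=1,\dots,R$, add to $\Phi$ two Boolean variables $\varepsilon_j,\eta_j$ and clauses expressing $z_j=\varepsilon_j\oplus\eta_j$. This does not change $Q$.

The \emph{control system} has four references and one bit for each Boolean variable. For each clause $\lambda_1\vee\dots\vee\lambda_l$ it has new variables $y_1,\dots,y_{l-1}$ and the guards
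\[
[\neg\lambda_i\Rightarrow y_{i-1}=y_i],\qquad i=1,\dots,l,
\]
where $y_0$ denotes $r_2$ and $y_l$ denotes $r_3$.

For each $j$ there is a separate \emph{test system}. It has its own copies of the references and of the bits $\varepsilon_j,\eta_j$, a \emph{sample} $t^j=(t_1,\dots,t_d)$, and variables $u_2,\dots,u_d$. It has the guards
\[
[\beta\Rightarrow u_i=t_1]\quad\text{and}\quad[\neg\beta\Rightarrow u_i=t_i],
\qquad \beta\in\{\varepsilon_j,\eta_j\},\quad i=2,\dots,d .
\]
It also has the three faces $\{t_1,\dots,t_d\}\cup H$, where $H$ is one of
\[
\{r_0,r_1,r_2,r_3\},\qquad\{c_{\varepsilon_j},c_{\neg\varepsilon_j}\},\qquad\{c_{\eta_j},c_{\neg\eta_j}\}.
\]

Take the disjoint union of the diagrams of these systems. For each $j$, each such $H$ and each $b\in L^H$, identify the vertex $(\mathbf a^j,b)$ of test system $j$ with the vertex $b$ of the control grid on $H$. Parallel edges are kept. The resulting diagram is connected. Each face has at most $d+4$ variables, so the construction takes polynomial time.

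We show that a generic $P$ has a realization if and only if it satisfies \eqref{eq:star}. Since \eqref{eq:star} is a closed condition on $P$, the proposition then follows from Lemma~\ref{lem:square}.

\medskip\noindent\textbf{Only if direction.} By Lemma~\ref{lem:system}, a realization provides a solution of every system, all defined on $M$. The copied variables equal their originals, by \eqref{eq:walk} applied to a pair of parallel edges.

Let $\PP$ be the law at the control vertex $\mathbf 0$. This is also the vertex $(\mathbf a^j,\mathbf 0)$ of test system $j$. By Lemma~\ref{lem:grid}, under $\PP$ the sample $t^j$ has law $\bigotimes_i p_{a^j_i}$ and is independent of the references. The event $E=\{r_0\ne r_1,\ r_2\ne r_3\}$ has positive probability, and on $E$ all bits have values.

These values satisfy every clause, since otherwise Lemma~\ref{lem:guard}(a) would give $r_2=y_1=\dots=r_3$. Thus $z\in Q$ on $E$. If $z_j=1$, one of $\varepsilon_j,\eta_j$ equals $1$ and the other equals $0$. The guards of test system $j$ then give $t_1=u_i=t_i$ for all $i\geq 2$. Hence $\zeta=\mathbb E[z\mid E]$ lies in $\conv Q$, and
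\[
\zeta_j\le\PP(t_1=\dots=t_d\mid E)=\pi_{\mathbf a^j}(P).
\]

\medskip\noindent\textbf{If direction.} Let $\zeta$ satisfy \eqref{eq:star}. We construct a finite probability space $(M,\PP)$. First draw a satisfying assignment $(z,w)$ of the original formula so that $\mathbb Ez=\zeta$.

Let $\nu_j=\bigotimes_ip_{a_i^j}$, and let $\nu_j^=$ be this law conditioned on all coordinates being equal. Since $\zeta_j\le\pi_{\mathbf a^j}(P)$, the measure $\nu_j-\zeta_j\nu_j^=$ is nonnegative. Draw $t^j$ from $\nu_j^=$ if $z_j=1$, and from the normalization of $\nu_j-\zeta_j\nu_j^=$ if $z_j=0$. Then $t^j$ has law $\nu_j$, and its coordinates agree whenever $z_j=1$.

Independently of all this and of each other, draw fair bits $\varepsilon_j$ and references $r_0,\dots,r_3$ with law $p_0$. Put $\eta_j=\varepsilon_j\oplus z_j$. Each of $\varepsilon_j$ and $\eta_j$, taken alone, is independent of $t^j$. Put $c_\beta=r_\beta$ for every literal $\beta$, and give copies the values of their originals.

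In each clause, put $y_i=r_3$ if one of $\lambda_1,\dots,\lambda_i$ is true and $y_i=r_2$ otherwise. This agrees with $y_0=r_2$ and $y_l=r_3$. Lemma~\ref{lem:guard}(b) applies to every guard of the control system, so we obtain a solution of that system under $\PP$.

For test system $j$, use the probability law
\[
\PP_j(m)=\frac{\PP(m)}{\prod_{i=1}^d\ell_{a^j_i}(t_i(m))}.
\]
Under $\PP_j$ the coordinates of $t^j$ are independent with law $p_0$. The density depends only on $t^j$. Hence the references retain their law and their independence from the bits and samples, and each of $\varepsilon_j,\eta_j$ remains independent of $t^j$. Conditional on the bits and the sample, each set $H$ consists of distinct references. The three large faces therefore have the required law.

Put $u_i=t_1$ if $\varepsilon_j=1$ and $u_i=t_i$ otherwise. The same formula holds with $\eta_j$ in place of $\varepsilon_j$, because $\varepsilon_j\ne\eta_j$ implies $t_1=t_i$. So, conditional on either of these two bits, each of $u_i,t_1,t_i$ has law $p_0$. Lemma~\ref{lem:guard}(b) now completes a solution of test system $j$ under $\PP_j$.

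Apply \eqref{eq:tilt} to the control system with $q_{\mathbf 0}=\PP$, and to test system $j$ with $q_{\mathbf 0}=\PP_j$. At the vertex $(\mathbf a^j,b)$ the test system gives the law $\PP\cdot\prod_{i\in H}\ell_{b_i}(X_i)$, which is the law at the control vertex $b$. The realizations agree at all identified vertices, so together they form a realization on the whole diagram.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

We use two elementary facts here and below. First, for an integer $N\le R$,
\begin{equation}\label{eq:threshold}
\conv\Big\{z\in\{0,1\}^R:\sum_jz_j\ge N\Big\}=\Big\{\zeta\in[0,1]^R:\sum_j\zeta_j\ge N\Big\}.
\end{equation}
Indeed, a non-integral vertex of the right side would have exactly one fractional coordinate and coordinate sum $N$, which is impossible. Second, a condition checked by a polynomial-size Boolean circuit can be written in conjunctive normal form with polynomially many auxiliary variables, one for each gate.

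\begin{proof}
Let $f$ have degree $d$, and let $K$ be the larger of $1$ and the largest absolute value of a coefficient. Put $n=k+2$ and
\[
W(x_0,\dots,x_{k+1})=K(x_0+\dots+x_{k+1})^{d+2}+x_0\,x_{k+1}\,f(x_1,\dots,x_k).
\]
The coefficients of $W$ are nonnegative integers. List its monomials, with multiplicity, as words $\mathbf a^1,\dots,\mathbf a^R$ of length $d+2$. Then $Kn\le R\le2Kn^{d+2}$. Apply Proposition~\ref{prop:coincidence} with $Q=\{z:\sum_jz_j\ge Kn\}$. By \eqref{eq:threshold}, dominance holds if and only if every square experiment satisfies
\begin{equation}\label{eq:W}
K\sum_s\kappa_s^{\,d+2}+\sum_sp_0(s)\,p_{k+1}(s)\,f\big(p_1(s),\dots,p_k(s)\big)\ \ge\ Kn,
\end{equation}
where $\kappa_s=\sum_ap_a(s)$. The $n$ numbers $\kappa_s$ have average one, so $\sum_s\kappa_s^{\,d+2}\ge n$. Thus \eqref{eq:W} holds if $f\ge0$ on $\R^k_+$.

Otherwise, choose $x^*\ge0$ with $\sum_ix_i^*=1$ and $f(x^*)<0$. Take $S=\{1,\dots,n\}$ and set
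\[
p_0=(\tfrac13,\tfrac23,0,\dots,0),\qquad p_{k+1}=(\tfrac13,0,\tfrac23,0,\dots,0),\qquad p_i(1)=\tfrac13x_i^*\quad(1\le i\le k).
\]
To make $P$ doubly stochastic, the remaining block needs row sums $1-x_i^*/3$ and column sums $\frac13,\frac13,1,\dots,1$. Both lists total $k-\frac13$, so their normalized outer product is such a block. Now every $\kappa_s$ equals one, and only the first signal contributes to the second sum in \eqref{eq:W}. The left side equals $Kn+3^{-d-2}f(x^*)<Kn$, so dominance fails.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:hard}}

We need hardness of polynomial nonnegativity with small coefficients. The argument is the usual combination of a gap bound with repeated squaring \citep[cf.][]{SS}. It uses two published results.
\begin{itemize}
\item It is $\exists\R$-complete to decide whether a list of equations of the forms $x=1$, $x+y=z$ and $xy=1$ in $k$ variables has a solution in $[\frac12,2]^k$ \citep{AAM}.
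\item Let $g$ be an integer polynomial of degree $d$ in $l$ variables, with coefficients of bitsize at most $b$. If $g$ is positive on the simplex $\{\xi\ge0:\sum_i\xi_i\le1\}$, then its minimum there is at least $2^{-(b+1)d^{l+1}}d^{-(l+1)d^{l+1}}$ \citep[Theorem~1]{JP}.
\end{itemize}

\begin{lemma}\label{lem:quartic}
It is $\forall\R$-hard to decide whether a quartic form with integer coefficients, written in unary, is nonnegative on the orthant.
\end{lemma}

\begin{proof}
Given a list of equations as above, substitute $x_i=\frac12+3k\xi_i$ and add the equations $2k(\xi_i+\xi_i')=1$. Multiply all equations by $4$, and let $g$ be the sum of the squared residuals. Then $g$ has degree at most four and polynomially bounded integer coefficients. It has a nonnegative zero exactly when the list is solvable, and each such zero has coordinate sum $\frac12$. If there is none, then $g\ge2^{-2^J}$ on the simplex, for an integer $J\geq 1$ that is polynomial in the input size and can be read off the bound above.

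Add variables $v_1,\dots,v_J$. Put $y_0=\frac14$, $y_i=v_i/4$ and $e_i=y_i-y_{i-1}^2$, and consider
\[
\Psi=g+3\sum_{i=1}^Je_i^2-y_J^2
\]
on the simplex in all the variables $(\xi,\xi',v)$. The values $y_i^*=4^{-2^i}$ make every $e_i$ vanish and have $\sum_iv_i<\frac12$. So if the list is solvable, $\Psi$ takes a negative value.

Suppose the list is not solvable. On the simplex $0\le y_i\le\frac14$, so $|y_i-y_i^*|\le|e_i|+\frac12|y_{i-1}-y_{i-1}^*|$. By Cauchy--Schwarz, $(y_J-y_J^*)^2\le\frac43\sum_ie_i^2$. Hence $y_J^2\le2(y_J^*)^2+\frac83\sum_ie_i^2$, and $\Psi\ge2^{-2^J}-2(y_J^*)^2>0$.

Finally, $256\Psi$ has integer coefficients. Add a slack variable and homogenize to degree four using the sum of all variables. The resulting form has polynomially bounded coefficients, and it is nonnegative on the orthant exactly when the list is not solvable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
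Theorem~\ref{thm:universal} and Lemma~\ref{lem:quartic} give $\forall\R$-hardness.

For $\Pi_2^p$-hardness, start from a sentence $\forall y\in\{0,1\}^k\,\exists w\,\varphi(y,w)$, where $w$ is Boolean and $k\geq 1$. Deciding such sentences is $\Pi_2^p$-complete \citep{Stockmeyer}. Apply Proposition~\ref{prop:coincidence} with $n=2k+1$ and with all words $(a,b)\in L^2$. Let $Q$ consist of those $z=(z_{ab})$ for which either $\sum z_{ab}>n$, or $\sum z_{ab}=n$ and $\varphi(z_{11},\dots,z_{kk},w)$ holds for some $w$.

If the sentence is true, then $Q=\{z:\sum z_{ab}\ge n\}$. Since $\sum_{a,b}\pi_{ab}(P)=\sum_s\kappa_s^2\ge n$, dominance follows from \eqref{eq:threshold}.

Suppose the sentence fails at $y^*$. Let $P$ be block diagonal, equal to the identity on the letters $i\in\{1,\dots,k\}$ with $y_i^*=1$ and uniform on the remaining letters, of which there are at least $k+1$. Then $\sum\pi_{ab}(P)=n$. If \eqref{eq:star} held, there would be a random $z\in Q$ with $\mathbb Ez_{ab}=\pi_{ab}(P)$ and $\sum z_{ab}=n$ almost surely. We would have $z_{ii}=1$ almost surely where $y_i^*=1$, and $\mathbb Ez_{ii}\le1/(k+1)$ where $y_i^*=0$. So $(z_{11},\dots,z_{kk})=y^*$ with positive probability, contradicting $z\in Q$. This proves (a).

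Part (b) follows because $\Pi_2^p$ contains both NP and coNP. Part (c) follows because every second-order property of finite structures can be decided in PH \citep{Stockmeyer}, and PH is closed under complement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sequential}}

\begin{proof}
\textbf{If direction.} Let $B_1,\dots,B_K$ be a global cover, with maps $g_1,\dots,g_K$. Regard a $T$-stage experiment $\tau_2$ as a function of the $F_2$-atom, and put
\[
\tau_1(\cdot\mid\omega)=\bigotimes_{k=1}^K\tau_2(\cdot\mid g_k(\omega)).
\]
At stage $t$, Oracle~1 announces the $t$-th signal of each of the $K$ streams. This experiment is $F_1$-measurable.

On a CKC $C\in B_k$, stream $k$ has law $\tau_2(\cdot\mid\omega)$. Conditional on $C$, the other streams are jointly independent of the state and stream $k$. Given an equilibrium of $G(\tau_2)$, let the players apply their strategies to stream $k$, which they can do because they know $C$. A deviation that uses the other streams amounts to a privately randomized deviation in $G(\tau_2)$. We thus obtain an equilibrium with the same outcome distribution.

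\medskip\noindent\textbf{Only if direction.} Let $D=|\C|$ and $T=2^D-1$. Choose $\theta:\Omega\to(0,1)$ whose level sets are the atoms of $F_2$. List the binary words of length less than $D$ as $u_1,\dots,u_T$, in order of nondecreasing length.

Oracle~2 maintains a word $w_t$, starting from the empty word $w_0$, and announces it at stage $t$. If $w_{t-1}=u_t$, it obtains $w_t$ by appending a fresh bit that equals $1$ with probability $\theta(\omega)$. Otherwise $w_t=w_{t-1}$. This experiment $\tau_2$ has three properties:
\begin{itemize}
\item given $t$, the word $w_t$ determines all earlier announcements;
\item the same histories have positive probability at every state;
\item exactly $D$ bits are appended along every history.
\end{itemize}
Let $\tau_1$ be the experiment supplied by sequential dominance.

\medskip\noindent\emph{Step 1: interpreting Oracle~1's announcements.} Let $C$ be a CKC, and let $m$ be a length-$t$ history of $\tau_1$ with positive probability at some state of $C$. We claim that there are a word $\phi_C(m)$ and a number $c_C(m)>0$ such that
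\begin{equation}\label{eq:interpret}
\tau_1(m\mid\omega)=c_C(m)\,\tau_2\big(w_t=\phi_C(m)\mid\omega\big)\qquad\text{for all }\omega\in C,
\end{equation}
and that the words assigned to the successive prefixes of $m$ form a history of $\tau_2$.

Consider the game in which, at each stage, each player names a word of length at most $D$ and a belief on $\Omega$. Beliefs are chosen from a finite set containing all her posteriors under both experiments. She observes nothing about the others' actions, and her payoff is the sum of the quadratic scores of her beliefs. Naming $w_t$ and the true posterior is an equilibrium under $\tau_2$. Take an equilibrium under $\tau_1$ with the same outcome distribution.

Fix $\omega\in C$ with $\tau_1(m\mid\omega)>0$. Given $(\omega,m)$, the words named by the players at stage $t$ are independent and almost surely equal. They are therefore equal to a nonrandom word $w$. By optimality, player $i$ names her posterior given $(\Pi_i(\omega),m)$. By equality of outcomes, this is also her $\tau_2$-posterior given $\Pi_i(\omega)$ and $w_t=w$, which has full support on $\Pi_i(\omega)$.

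Hence $\tau_1(m\mid\cdot)/\tau_2(w_t=w\mid\cdot)$ is a positive constant on $\Pi_i(\omega)$. Player $i$ names $w$ throughout this cell, so all players do. Any two states of $C$ are joined by a chain of players' cells, which proves \eqref{eq:interpret}. The statement about prefixes follows from equality of outcomes.

\medskip\noindent\emph{Step 2: a set that cannot be split is autonomous.} A CKC contained in one $F_2$-atom is autonomous by itself, using a constant map $g$. Call the other CKCs \emph{informative}. Fix an atom $\Omega'$ of the finest common coarsening of $\C$ and $F_1$. It suffices to partition the informative CKCs in $\Omega'$ into autonomous sets. By \eqref{eq:interpret} and $F_1$-measurability, a history with positive probability at one state of $\Omega'$ has positive probability at all of them. We consider only such histories.

For a history $m$ of length $t-1$, let $B(m)$ be the set of informative CKCs $C\subseteq\Omega'$ with $\phi_C(m)=u_t$. Divide \eqref{eq:interpret} for a one-step extension of $m$ by \eqref{eq:interpret} for $m$. This shows that the conditional law of the next announcement is constant on each CKC of $\Omega'$ outside $B(m)$.

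On $C\in B(m)$, the next announcement appends a bit to $\phi_C(m)$. The same division shows that this bit equals $1$ and $0$ with conditional probabilities $\alpha\theta(\omega)$ and $\alpha'(1-\theta(\omega))$, where $\alpha$ and $\alpha'$ are constant on $C$. These probabilities sum to one for two different values of $\theta$, so $\alpha=\alpha'=1$.

Say that an announcement \emph{splits} $B(m)$ if it appends different bits in two of its CKCs. Suppose that $B(m)$ is nonempty and that no announcement splits it. For $\omega\in\Omega'$, let $\gamma(\omega)$ be the probability, given $\omega$ and $m$, that the common appended bit is $1$. Then $\gamma$ is $F_1$-measurable, is constant on each CKC of $\Omega'$ outside $B(m)$, and equals $\theta$ on $\bigcup B(m)$. Chains of links do not leave $\Omega'$, and $\gamma$ is constant along them. Linked states of $\bigcup B(m)$ thus have the same value of $\theta$, so $B(m)$ is autonomous.

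\medskip\noindent\emph{Step 3: constructing the cover.} Build one history of length $T$ by choosing a splitting announcement whenever one exists. For each $t$, partition the informative CKCs in $\Omega'$ according to the word assigned to the first $t$ announcements. These partitions become finer over time, because $w_t$ determines $w_{t-1}$.

Fix an informative CKC $C\subseteq\Omega'$. At exactly $D$ stages its word is extended, and at each of these stages its current cell is the set $B(m)$. The cell can shrink at most $D-1$ times. At one of the $D$ stages, therefore, no splitting announcement exists, and by Step~2 the cell is autonomous. Any two cells of our partitions are nested or disjoint. The maximal autonomous cells thus form the required partition.
\end{proof}

\subsection{Proofs of Remark~\ref{rem:separate} and Corollaries~\ref{cor:equiv} and~\ref{cor:NP}}

\begin{proof}[Proof of Remark~\ref{rem:separate}]
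Suppose there is a global cover, and label each edge by the index $k$ of its set $B_k$. The map $g_k$ changes from $a$ to $b$ along a step $a\to b$ in $B_k$, and is unchanged along all other steps. So this labeling satisfies \eqref{eq:walk}. That identity alone was used to assign values to the variables, to derive the equations, and to equate copies with originals. The same conclusions therefore hold here, with indices as values.

Two variables in one face cannot share a value $k$, since $g_k$ would then equal both coordinates at every vertex of the grid. Thus $r_0\ne r_1$, $r_2\ne r_3$, and $t_1\ne t_2$ in every sample. Lemma~\ref{lem:guard}(a) now gives $z\in Q$ and $z=0$. This contradicts $\sum_jz_j\ge Kn$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Suppose the oracles dominate each other. In the proof of their Theorem~1, LLW partition $\C$ into \emph{clusters} with two properties. First, two states in the same cluster and the same $F_1$-atom lie in the same $F_2$-atom. Second, the incidence graph of clusters and $F_1$-atoms is a forest.

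Let $B$ be a cluster. A chain of links between two states of $\bigcup B$ gives a walk between their $F_1$-atoms in this forest that avoids $B$. Both atoms are adjacent to $B$, so they coincide, and the two states share an $F_2$-atom. The clusters therefore form a global cover. Apply Theorem~\ref{thm:sequential}, and then exchange the oracles. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NP}]
By Theorem~\ref{thm:sequential}, a global cover is a certificate, and it can be checked in polynomial time. For hardness, take $n=3$ and the diagram of the control system of a formula $\Phi$. If $\Phi$ is unsatisfiable, the only-if argument for Proposition~\ref{prop:coincidence} shows that no generic experiment has a realization. So even $F_1\succeq F_2$ fails.

If $\Phi$ is satisfiable, fix a satisfying assignment. The solution constructed in that proof then sets each variable equal to a fixed reference. Variables in one face receive different references, and the two sides of each equation receive the same pair. Let $B_k$ consist of the edges whose direction receives $r_k$. Let $g_k(v)$ be the nonzero coordinate of $v$ at a variable receiving $r_k$ if there is one, and $0$ otherwise. This is well defined, also at identified vertices. It equals the letter at each end of an edge in $B_k$ and is constant on every other edge. The nonempty sets among $B_0,\dots,B_3$ thus form a global cover.
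\end{proof}

\end{document}
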